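# A short proof of non-uniqueness for McKean–Vlasov SDEs with Hölder diffusion coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergerhausen, Nikolaev and Prömel showed that $dX_t=(C|X_t|^\alpha+F(\mathcal L(X_t)))\,dB_t$, $X_0=0$, has a nonzero strong solution when $\frac12<\alpha<1$ and $F$ is Lipschitz and comparable to the first absolute moment. We give a short, self-contained proof of their theorem. One application of Itô's formula gives a two-sided inequality. Its lower half keeps a sequence of Lipschitz approximations away from zero, and its upper half makes a subsequence converge in $L^2$. The quantitative bound of the theorem follows on the whole time interval, with a better constant.

## 1. The theorem

Let $B$ be a one-dimensional Brownian motion on $[0,T]$. Write $\mathcal L(\xi)$ for the law of $\xi$, $W_p$ for the Wasserstein distance on $\mathcal P_p(\mathbb R)$, and $\|\mu\|_1=\int|x|\,\mu(dx)$. We often use the inequality $W_1(\mathcal L(\xi),\mathcal L(\eta))\le \mathbb E|\xi-\eta|$.

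Fix $\alpha\in(\frac12,1)$ and $C,L,\kappa>0$. Let $F:\mathcal P_1(\mathbb R)\to[0,\infty)$ satisfy
$$
F(\delta_0)=0,\qquad |F(\mu)-F(\nu)|\le L\,W_1(\mu,\nu),\qquad F(\mu)\ge\kappa\|\mu\|_1 .
$$
Consider the equation
$$
X_t=\int_0^t\sigma(X_s,\mathcal L(X_s))\,dB_s,\qquad \sigma(x,\mu)=C|x|^\alpha+F(\mu). \tag{1}
$$
A *strong $L^2$-solution* is a continuous solution that is adapted to the augmented filtration of $B$ and satisfies $\sup_{t\le T}\mathbb E X_t^2<\infty$. Put
$$
\beta=2-\frac1\alpha,\qquad \gamma=\frac{\alpha}{1-\alpha},\qquad
J=\int_0^\infty\frac{dx}{(1+x^\alpha)^2},\qquad
\varepsilon=\Big(\frac{\kappa\,C^{1/\alpha}}{2^{\gamma+1}J}\Big)^{\gamma}.
$$
Then $0<\beta<1$, $J<\infty$ and $\beta+1/\gamma=1$.

**Theorem.**

(i) *For all $x,y\in\mathbb R$ and $\mu,\nu\in\mathcal P_1(\mathbb R)$,*
$$
|\sigma(x,\mu)-\sigma(y,\nu)|\le C|x-y|^\alpha+L\,W_1(\mu,\nu),\qquad
0\le\sigma(x,\mu)\le C(1+|x|)+L\|\mu\|_1 .
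$$
*In particular, $\sigma(x,\cdot)$ is $W_p$-Lipschitz on $\mathcal P_p(\mathbb R)$ for every $p\ge1$.*

(ii) *The process $X\equiv0$ solves (1).*

(iii) *Equation (1) has a strong $L^2$-solution $Y$ with*
$$
\mathbb E|Y_t|\ge\frac{\varepsilon}{\kappa}\,t^\gamma\qquad\text{for all }t\in[0,T].
$$

*Hence $\mathcal L(Y_t)\neq\delta_0$ for $t>0$, and both uniqueness in law and pathwise uniqueness fail.*

### Previous results

McKean–Vlasov equations with Lipschitz coefficients are well posed [7]. For ordinary one-dimensional SDEs with Lipschitz drift, a diffusion coefficient that is Hölder of order at least $\frac12$ gives pathwise uniqueness [8]. Non-uniqueness caused by dependence on the law goes back to Scheutzow [6] for equations without noise. See [2] for a recent example with stable noise.

The theorem above is due to Bergerhausen, Nikolaev and Prömel [1, Theorem 2.3], who write $C_1,L_F$ for our $C,L$. Their bound in (iii) is
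$$
\mathbb E|Y_t|\ge\frac{\min\{\varepsilon_0,1\}}{L}\,t^\gamma
\quad\text{for } t\le\min\Big\{T,\frac1{4\max\{1,L\}^2}\Big\},
\qquad \varepsilon_0=8^{-\gamma}\varepsilon .
$$
Since $\kappa\le F(\delta_1)\le L$, our statement contains theirs. To our knowledge, theirs is the only earlier proof.

### What is new

The contribution is the proof, which rests on two observations.

First, the desired lower bound can be written into the coefficient as a floor, and the floor then turns out to be inactive. No invariant set has to be constructed.

Second, the spreading estimate and the stability estimate are the two halves of one inequality. Spreading therefore needs no stopping times, and existence needs no weak solutions.

| Task | In [1] | Here |
|---|---|---|
| Spreading | Green function, exit time, Markov's inequality, optional sampling | Lower half of (2) |
| Auxiliary equations | Existence and Yamada–Watanabe uniqueness for Hölder SDEs | Picard iteration |
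| Self-consistency | Invariant set, continuity argument for its upper envelope, Schauder's theorem | An inactive floor |
| Passing to the limit | Fourth moments, tightness, Skorokhod representation, martingale problem, uniqueness in law | Upper half of (2) and Hölder's inequality |
| Reaching time $T$ | Weak existence theorem of [4], Yamada–Watanabe, concatenation | Not needed |

We use only Itô's formula and isometry, the contraction principle, the inequalities of Gronwall and Hölder, and the Arzelà–Ascoli theorem for real functions. No existence or uniqueness theorem for SDEs is quoted. Section 4 adds that the exponent $\gamma$ is optimal.

Several ideas are borrowed. The barrier $t^\gamma$, its verification on $[t/2,t]$, the weight $(C|x|^\alpha+m)^{-2}$, and the equicontinuity of $t\mapsto F(\mathcal L(X_t))$ all appear in [1]. Smoothing $|x|$ to compare two solutions is the method of Yamada and Watanabe [8], with quantitative versions in [3, 5]. The lower half of (2) is a one-dimensional estimate of Krylov type. The floor is the usual truncation from the method of sub- and supersolutions.

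## 2. One inequality

Let $\mathcal H$ be the Hilbert space of processes $H$ that are progressively measurable for the augmented filtration of $B$ and satisfy $\|H\|^2=\mathbb E\int_0^TH_t^2\,dt<\infty$.

**Lemma.** *Let $H\in\mathcal H$ and $Z_t=\int_0^tH_s\,dB_s$. For $m>0$ and $t\in[0,T]$, put*
$$
I=\mathbb E\int_0^t\Big(\frac{H_s}{C|Z_s|^\alpha+m}\Big)^2ds .
$$
*Then*
$$
\frac{C^{1/\alpha}m^\beta}{2J}\,I\;\le\;\mathbb E|Z_t|\;\le\;\Big(\frac mC\Big)^{1/\alpha}+2\,C^{1/\alpha}m^\beta I. \tag{2}
$$

*Proof.* Define the even convex $C^2$ function $\varphi$ by $\varphi(0)=\varphi'(0)=0$ and $\varphi''(x)=(1+|x|^\alpha)^{-2}$. Then $|\varphi'|\le J$ everywhere, and $\varphi'\ge\frac14$ on $[1,\infty)$. Hence
$$
\varphi(x)/J\le|x|\le1+4\varphi(x).\tag{3}
$$
Let $\ell=(m/C)^{1/\alpha}$, so that $\varphi''(z/\ell)=m^2(C|z|^\alpha+m)^{-2}$. Apply Itô's formula to $\ell\varphi(Z_t/\ell)$. The stochastic integral has mean zero because $\varphi'$ is bounded, so
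$$
\ell\,\mathbb E\,\varphi(Z_t/\ell)=\frac{m^2}{2\ell}\,I=\frac12\,C^{1/\alpha}m^\beta I .
$$
Now put $x=Z_t/\ell$ in (3), multiply by $\ell$, and take expectations. ∎

## 3. Proof of the theorem

Part (i) follows from the hypotheses on $F$ and the elementary facts
$$
\big||x|^\alpha-|y|^\alpha\big|\le|x-y|^\alpha,\qquad |x|^\alpha\le1+|x|,\qquad W_1(\mu,\delta_0)=\|\mu\|_1,\qquad W_1\le W_p .
$$
Part (ii) holds because $\sigma(0,\delta_0)=0$. We prove (iii).

**Step 1. A Lipschitz equation with a floor.** For $n\ge1$, let
$$
\sigma_n(t,x,\mu)=\max\{C|x|^\alpha,\,1/n\}+\max\{F(\mu),\,\varepsilon t^\gamma\}.
$$
The first term is constant near $x=0$, so $\sigma_n$ is Lipschitz in $x$ and in $\mu$, with some constant $\Lambda=\Lambda_n$. The usual Picard iteration therefore gives $H^n\in\mathcal H$ with
$$
X^n_t=\int_0^tH^n_s\,dB_s,\qquad H^n_t=\sigma_n(t,X^n_t,\mathcal L(X^n_t)).
$$
Indeed, for $H\in\mathcal H$ set $(\Gamma H)_t=\sigma_n(t,X_t,\mathcal L(X_t))$, where $X=\int H\,dB$. Then $\Gamma0$ is bounded, and Itô's isometry gives
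$$
\mathbb E|(\Gamma H)_t-(\Gamma H')_t|^2\le4\Lambda^2\int_0^t\mathbb E|H_s-H'_s|^2\,ds .
$$
So $\Gamma$ is a contraction of $\mathcal H$ in the equivalent norm $(\mathbb E\int_0^Te^{-8\Lambda^2t}H_t^2\,dt)^{1/2}$. We take $H^n$ to be its fixed point.

**Step 2. The floor $\varepsilon t^\gamma$ is inactive.** Fix $t\in(0,T]$ and let $m=\varepsilon(t/2)^\gamma$. For $s\in[t/2,t]$ we have $H^n_s\ge C|X^n_s|^\alpha+m$. Thus the lemma applies to $X^n$ with $I\ge t/2$. The lower half of (2), together with $\beta\gamma+1=\gamma$, gives
$$
F(\mathcal L(X^n_t))\;\ge\;\kappa\,\mathbb E|X^n_t|
\;\ge\;\frac{\kappa\,C^{1/\alpha}}{2J}\,\varepsilon^\beta\Big(\frac t2\Big)^{\gamma}
=\varepsilon^{1/\gamma+\beta}\,t^\gamma=\varepsilon t^\gamma. \tag{4}
$$
So the second maximum in $H^n_t$ equals $F(\mathcal L(X^n_t))$, as it also does at $t=0$. Therefore
$$
\big|H^n_t-\sigma(X^n_t,\mathcal L(X^n_t))\big|\le1/n\qquad\text{for all }t\in[0,T]. \tag{5}
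$$

**Step 3. Choice of a subsequence.** By (5), the growth bound in (i), and Itô's isometry, there is a constant $A$ independent of $n$ such that
$$
\mathbb E(H^n_t)^2\le A\big(1+\mathbb E(X^n_t)^2\big)=A\Big(1+\int_0^t\mathbb E(H^n_s)^2\,ds\Big).
$$
Gronwall's inequality gives $\mathbb E(H^n_t)^2\le K:=Ae^{AT}$, and hence $\mathbb E|X^n_t-X^n_s|^2\le K|t-s|$. The real functions $r_n(t)=F(\mathcal L(X^n_t))$ thus satisfy
$$
r_n(0)=0,\qquad |r_n(t)-r_n(s)|\le L\sqrt{K|t-s|}.
$$
By the Arzelà–Ascoli theorem, a subsequence of $(r_n)$ converges uniformly on $[0,T]$. From now on, $n$ and $k$ run along this subsequence.

**Step 4. Convergence.** Let
$$
Z=X^n-X^k,\qquad m=\frac1n+\frac1k+\|r_n-r_k\|_\infty ,
$$
so that $m\to0$ as $n,k\to\infty$. By (5),
$$
|H^n_t-H^k_t|\le C|Z_t|^\alpha+m .
$$
Thus the lemma applies to $Z$ with $I\le T$, and the upper half of (2) gives $\sup_t\mathbb E|Z_t|\to0$. Since $\mathbb EZ_t^2\le4KT$, Hölder's inequality yields
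$$
\mathbb E|Z_t|^{2\alpha}\le(\mathbb E|Z_t|)^{2-2\alpha}\,(\mathbb EZ_t^2)^{2\alpha-1}\longrightarrow0\qquad\text{uniformly in }t .
$$
The last two displays show that $(H^n)$ is Cauchy in $\mathcal H$.

Let $H$ be its limit, and put $Y_t=\int_0^tH_s\,dB_s$. This process is continuous, adapted to the augmented filtration of $B$, and bounded in $L^2$. Moreover,
$$
\sup_t\mathbb E|X^n_t-Y_t|^2\le\|H^n-H\|^2\to0 .
$$
By (5) and (i),
$$
\mathbb E\big|H^n_t-\sigma(Y_t,\mathcal L(Y_t))\big|\le\frac1n+C\,\mathbb E|X^n_t-Y_t|^\alpha+L\,\mathbb E|X^n_t-Y_t|\longrightarrow0
$$
uniformly in $t$. Hence $H_t=\sigma(Y_t,\mathcal L(Y_t))$ holds $dt\otimes\mathbb P$-almost everywhere, and $Y$ is a strong $L^2$-solution of (1). Letting $n\to\infty$ in (4) gives $\kappa\,\mathbb E|Y_t|\ge\varepsilon t^\gamma$, which proves (iii).

The solutions $0$ and $Y$ have the same initial value and the same driving Brownian motion, but different laws. So both kinds of uniqueness fail. ∎

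## 4. The exponent is optimal

This section is not needed for the theorem.

**Proposition.** *Every strong $L^2$-solution $X$ of (1) satisfies $\mathbb E|X_t|\le(4C^{1/\alpha}L^\beta\,t)^\gamma$ for all sufficiently small $t$.*

*Proof.* By (i), the integrand in (1) lies in $\mathcal H$, so $X$ is an $L^2$-continuous martingale. Hence $u(t)=\mathbb E|X_t|$ is continuous and nondecreasing, with $u(0)=0$.

Suppose $u(t)>0$, since otherwise there is nothing to prove. For $s\le t$ we have $F(\mathcal L(X_s))\le Lu(t)$. The lemma therefore applies with $m=Lu(t)$ and $I\le t$, and gives
$$
u(t)\le\big(Lu(t)/C\big)^{1/\alpha}+2\,C^{1/\alpha}L^\beta u(t)^\beta\,t .
$$
Since $1/\alpha>1$ and $u(t)\to0$ as $t\to0$, the first term on the right is at most $u(t)/2$ for small $t$. Then $u(t)^{1-\beta}\le4C^{1/\alpha}L^\beta t$, and $1-\beta=1/\gamma$. ∎

The solution $Y$ therefore has $\mathbb E|Y_t|$ of exact order $t^{\alpha/(1-\alpha)}$ as $t\downarrow0$.
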